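\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{{\mathring{H}^{1/2}}}
\newcommand{\HHH}{{\mathring{H}^{-1/2}}}

\begin{document}

\title[Charge screening in graphene without barriers]{Thomas--Fermi
  screening of a point charge in graphene: a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  This paper gives a short proof of the theorem of Moroz and Muratov
  on the Thomas--Fermi density induced in a neutral graphene sheet by
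  an off-layer point charge. We show that the screened potential is
  bounded by the Coulomb potential of the charge left uncompensated in
  a disc. Strict positivity of the density, its universal decay rate
  and complete screening then follow from one application of the
  dominated convergence theorem. We also justify the next-order
  correction to the decay rate predicted by Fogler, Novikov and
  Shklovskii.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The charge carriers in graphene move in a plane and have a linear
dispersion relation, while they interact by the three-dimensional
Coulomb law \cite{CastroNeto}. Their kinetic and electrostatic energies
therefore scale in the same way, and an undoped sheet has no screening
length of its own. As a result, the cloud that forms around an external
charge spreads over all length scales, and its shape is governed by
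nonlinear effects.

A Thomas--Fermi description of this cloud goes back to DiVincenzo and
Mele \cite{DM}. Katsnelson \cite{K} reduced the resulting integral
equation formally to a first order ODE and found that the Coulomb
potential is weakened by a logarithmic factor. Fogler, Novikov and
Shklovskii \cite{FNS} computed the next correction, also formally. The
rigorous theory is due to Moroz and Muratov \cite{MM}. Their main
theorem states that the density induced by an off-layer point charge is
positive, cancels that charge exactly, and behaves at infinity as
$(|x|\log|x|)^{-2}$, whatever the strength and the position of the
charge.

The difficulty is to show that the term neglected by Katsnelson is
small compared with the solution, whose size is not known in advance.
In \cite{MM} the order of decay is therefore determined first. This is
done by estimating the half-Laplacian of a logarithmic barrier through
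a hypergeometric representation, and by applying a strong maximum
principle and a comparison principle in exterior domains. The total
charge is then found from an asymptotic version of Newton's theorem,
and the sharp constant from Katsnelson's reduction. Greco \cite{G}
extended the barrier method to other exponents and Riesz kernels,
obtaining two-sided bounds in the critical case.

In this paper we show that the order of decay need not be known
beforehand. Let $u$ be the screened potential and let $2\pi Q(r)$ be
the external charge minus the induced charge in the disc of radius $r$.
Averaging over circles gives $ru(r)<Q(r)$ for every $r>0$, and this
inequality makes $1/Q$ a $1$-Lipschitz function of $\log r$. Hence $Q$
varies so slowly that the neglected term is $o(Q)$ by dominated
convergence. The sharp decay rate, the total charge and strict
positivity are then obtained together. The argument uses no barriers,
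comparison or maximum principles, or special functions.

Several ingredients come from earlier work. The function $ru(r)$ and
the splitting of the Coulomb kernel into a step function and a
remainder are from \cite{K}. The variational setting, the rearrangement
argument for monotonicity and the ODE for the charge outside a disc are
from \cite{MM}, where the sign of the remainder kernel is also noted.
Spherical averaging is the classical way to bound the total charge in
the atomic theory \cite{LS}. Related reductions to an ODE for the mass
were used by Chan and DelaTorre \cite{CD} and by L\"u and Xu \cite{LX}
for isolated singularities of $(-\Delta)^su=u^{N/(N-2s)}$, where the
nonlinearity has the opposite sign. The former start from a one-sided
bound on the kernel, and the latter control the solution by a weighted
mass through a local absorption estimate. Our contribution is the
observation that, in the screening problem, the single global
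inequality $ru<Q$ supplies all the a priori control that is needed. No
result of these papers is used in our proofs.

The plan is the following. In section \ref{sec:results} we describe the
model and state the results. In section \ref{sec:setting} we construct
the minimizer and obtain its symmetry and regularity by standard tools.
Section \ref{sec:decay} contains the new argument and completes the
proof of Theorem \ref{thm:main}. In section \ref{sec:next}, which is
not needed for that proof, we derive the next-order correction.

\medskip
\noindent{\bf Notations.}
We write $f\simeq g$ if $f/g\to1$ at infinity. All function spaces are
over $\R^2$, $B_r$ is the open disc of radius $r$ centered at the
origin, and $e_1=(1,0)$. For a radial function we write $u(r)$ for its
value at $|x|=r$. The letter $C$ stands for positive constants that may
depend on the parameters $Z$ and $d$ below.

\section{Model and main results}\label{sec:results}

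A point charge $Z>0$ at distance $d>0$ from the sheet creates the
potential
\begin{equation}\label{eq:V}
  V(x)=\frac{Z}{2\pi\sqrt{d^2+|x|^2}},\qquad x\in\R^2 .
\end{equation}
As in \cite{MM}, the energy of a charge density $\rho$, which is
allowed to change sign, is
\begin{equation}\label{eq:E}
  \E_0(\rho)=\frac23\int_{\R^2}|\rho|^{3/2}\ud^2x
  -\int_{\R^2}\rho V\ud^2x+\frac12\|\rho\|_{\HHH}^2,
  \qquad \rho\in\cH_0:=\HHH\cap L^{3/2}.
\end{equation}
The last term is the Coulomb energy, whose definition is recalled in
section \ref{sec:spaces}. Since $V\in L^3$, the duality pairing used in
\cite{MM} for the middle term is an ordinary integral. Our goal is to
prove the following result, which is \cite[Theorem 2.2]{MM} together
with the existence and uniqueness of the minimizer.

\begin{theorem}\label{thm:main}
  For all $Z>0$ and $d>0$ the energy $\E_0$ has exactly one minimizer
  $\rho$ in $\cH_0$. It is radially symmetric, non-increasing, and
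  H\"older continuous with every exponent $\alpha\in(0,1)$. Moreover,
  \begin{equation}\label{eq:bound}
    \rho(x)>0\quad\text{and}\quad\rho(x)^{1/2}\le V(x)
    \qquad\text{for all }x\in\R^2,
  \end{equation}
  \begin{equation}\label{eq:decay}
    \rho(x)\simeq\frac{1}{|x|^2\log^2|x|}\qquad\text{as }|x|\to\infty,
  \end{equation}
  and $\rho\in L^1$ with $\|\rho\|_{L^1}=Z$.
\end{theorem}

\begin{remark}
  The upper bound is printed in \cite[Theorem 2.2]{MM} as $\rho\le V$.
  This is a misprint: the bound proved in \cite[Proposition 4.8]{MM} is
  \eqref{eq:bound}, and the square root cannot be dropped in general.
  Indeed, rescaling \eqref{eq:E} gives
  $\rho_{Z,d}(x)=d^{-2}\rho_{Z,1}(x/d)$, so that
  $\rho(0)/V(0)=2\pi\rho_{Z,1}(0)/(Zd)>1$ for small $d$. The printed
  inequality does follow from \eqref{eq:bound} wherever $V\le1$, and
  thus everywhere if $Z\le2\pi d$.
\end{remark}

The same estimates also give the following refinement of
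\eqref{eq:decay}, which was derived formally in \cite[(16)]{FNS}.

\begin{proposition}[Next-order correction]\label{p:next}
  There is a constant $c=c(Z,d)\in\R$ such that
  \begin{equation}\label{eq:next}
    \frac{1}{|x|\,\rho(x)^{1/2}}=\log|x|-(2\log4)\log\log|x|+c+o(1)
    \qquad\text{as }|x|\to\infty.
  \end{equation}
\end{proposition}

\section{Variational setting}\label{sec:setting}

\subsection{Spaces and potentials}\label{sec:spaces}

The Hilbert space $\HH$ is the completion of $C_c^\infty$ in the norm
\[
  \|v\|_{\HH}^2=\frac1{4\pi}\iint_{\R^2\times\R^2}
  \frac{|v(x)-v(y)|^2}{|x-y|^3}\ud^2x\ud^2y .
\]
It embeds continuously in $L^4$ and consists of all $v\in L^4$ for
which this integral is finite \cite{BGV}. Its dual is $\HHH$. Thus a
locally integrable function $\sigma$ belongs to $\HHH$ exactly when
there is $U_\sigma\in\HH$ such that
\begin{equation}\label{eq:U}
  \langle U_\sigma,v\rangle_{\HH}=\int_{\R^2}\sigma v\ud^2x
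\end{equation}
for all $v\in C_c^\infty$, and then
$\|\sigma\|_{\HHH}=\|U_\sigma\|_{\HH}$. We use three standard facts.

\begin{itemize}
\item[(a)] If $\sigma\in L^{4/3}$, then $\sigma\in\HHH$, \eqref{eq:U}
  holds for all $v\in\HH$, and $U_\sigma$ is the Riesz potential
  \cite[Chapter V, \S1]{Stein}
  \[
    I\sigma(x):=\frac1{2\pi}\int_{\R^2}\frac{\sigma(y)}{|x-y|}\ud^2y .
  \]

\item[(b)] If $\sigma\in\cH_0$, then \eqref{eq:U} holds for all
  $v\in X:=\HH\cap L^3$, because $C_c^\infty$ is dense in $X$. (The
  truncations $\sgn(v)(|v|-\delta)^+$ lie in $L^2$ and tend to $v$ in
  $X$ as $\delta\to0$, by dominated convergence. They can then be cut
  off and mollified in $H^{1/2}\cap L^3$.)

\item[(c)] Let $v\in\HH$ and let $v^*$ be the symmetric decreasing
  rearrangement of $|v|$. Then $v^*$ has the same $L^p$ norms as $v$,
  and $\|v^*\|_{\HH}\le\|v\|_{\HH}$ \cite[Theorem A.1]{FS}. Also
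  $\int g|v|\le\int gv^*$ for every radial non-increasing $g\ge0$ that
  vanishes at infinity \cite[Theorem 3.4]{LL}.
\end{itemize}

The Poisson kernel $P_t(x)=\frac{t}{2\pi}(t^2+|x|^2)^{-3/2}$ satisfies
$P_t*P_d=P_{t+d}$ and
$\int_s^\infty P_t(x)\ud t=\frac1{2\pi}(s^2+|x|^2)^{-1/2}$ for $s\ge0$.
Hence $IP_d=\int_0^\infty P_{t+d}\ud t=V/Z$, and by (a),
\begin{equation}\label{eq:f}
  V=U_f\in\HH,\qquad\text{where } f:=ZP_d\in L^{4/3}.
\end{equation}

\subsection{Existence, symmetry and regularity of the minimizer}

\begin{proposition}\label{p:min}
  The energy $\E_0$ has a unique minimizer $\rho\in\cH_0$. It has the
  form $\rho=u^2$, where $u$ is radial, non-increasing, H\"older
  continuous with every exponent $\alpha\in(0,1)$, and
  \begin{equation}\label{eq:TF}
    0\le u(x)=V(x)-\frac1{2\pi}\int_{\R^2}\frac{u(y)^2}{|x-y|}\ud^2y
    \qquad\text{for all }x\in\R^2 .
  \end{equation}
\end{proposition}

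\begin{proof}
  The map $\sigma\mapsto(\sigma,U_\sigma)$ identifies $\cH_0$ with a
  closed subspace of $L^{3/2}\times\HH$, so $\cH_0$ is reflexive. Since
  $V\in L^3$, the energy is continuous, coercive and strictly convex.
  It therefore has a unique minimizer $\rho$. Put
  $u:=\sgn(\rho)|\rho|^{1/2}\in L^3$. The first variation in a
  direction $\varphi\in C_c^\infty$ gives
  \[
    \int_{\R^2}(V-u)\varphi\ud^2x=\langle U_\rho,U_\varphi\rangle_{\HH}.
  \]
  By (a) the right-hand side equals $\int\varphi\,U_\rho$. Since
  $I|\varphi|=O((1+|x|)^{-1})$ lies in $L^3$, by (b) and Fubini's
  theorem it also equals $\int\rho\,I\varphi=\int\varphi\,I\rho$. Hence
  \begin{equation}\label{eq:EL}
    u=V-U_\rho=V-I\rho\qquad\text{a.e.\ in }\R^2 .
  \end{equation}

  By \eqref{eq:f} and \eqref{eq:EL} we have $u=U_f-U_\rho\in X$. As
  $\rho=|u|u$, facts (a) and (b) show that $u$ is a critical point, and
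  so the only minimizer, of the strictly convex functional
  \[
    J(v)=\frac12\|v\|_{\HH}^2+\frac13\int_{\R^2}|v|^3\ud^2x
    -\int_{\R^2}fv\ud^2x,\qquad v\in X .
  \]
  But $J(u^*)\le J(u)$ by (c). Thus $u=u^*$ is non-negative, radial and
  non-increasing, and \eqref{eq:EL} gives $0\le\rho\le V^2$.

  In particular, $I\rho$ is finite everywhere and $\rho\in L^p$ for all
  $p>1$. Let $q=2/(1+\alpha)\in(1,2)$. By H\"older's inequality and
  scaling,
  \[
    2\pi|I\rho(x+h)-I\rho(x)|\le|h|^\alpha\,\|\rho\|_{L^{q'}}\,
    \bigl\||\cdot+e_1|^{-1}-|\cdot|^{-1}\bigr\|_{L^q}.
  \]
  The last norm is finite, because $1<q<2$ and the difference is
  $O(|y|^{-2})$ at infinity. So $V-I\rho$ is a H\"older continuous
  representative of $u$, and for it \eqref{eq:TF} holds everywhere.
\end{proof}

\section{Screening and decay}\label{sec:decay}

\subsection{Uncompensated charge}

Let $a:=Z/(2\pi)$, and for $r>0$ define
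\begin{equation}\label{eq:FQ}
  F(r):=ru(r),\qquad
  Q(r):=a-\frac1{2\pi}\int_{B_r}\rho\ud^2x
  =a-\int_0^rF(s)^2\,\frac{\mathrm ds}{s}.
\end{equation}
Evaluate \eqref{eq:TF} at $x=re_1$, multiply by $r$ and subtract the
result from $Q(r)$. After rescaling the variable of integration by $r$,
we obtain
\begin{equation}\label{eq:key}
  Q(r)-F(r)=\eps(r)+\int_{\R^2}K(y)\,F(r|y|)^2\ud^2y,
\end{equation}
where
\[
  \eps(r):=a-\frac{ar}{\sqrt{d^2+r^2}},\qquad
  K(y):=\frac1{2\pi|y|^2}
  \left(\frac1{|e_1-y|}-\mathbf 1_{B_1}(y)\right).
\]
Note that $0<\eps(r)\le Cr^{-2}$, and that $0\le F\le rV\le a$. The
kernel $K$ is $O(|y|^{-1})$ near the origin, $O(|y-e_1|^{-1})$ near
$e_1$, $O(|y|^{-3})$ at infinity, and bounded elsewhere. Therefore,
with $w(\lambda):=1+a|\log\lambda|$,
\begin{equation}\label{eq:K}
  \int_{\R^2}|K(y)|\,w(|y|)^m\ud^2y<\infty\qquad\text{for every }m\ge0 .
\end{equation}

\begin{lemma}[Slow variation]\label{l:slow}
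  For all $r>0$ and $\lambda>0$,
  \begin{equation}\label{eq:slow}
    0\le F(r)<Q(r)\le a\qquad\text{and}\qquad
    Q(\lambda r)\le w(\lambda)\,Q(r).
  \end{equation}
\end{lemma}

\begin{proof}
  The mean of $K$ over the circle $|y|=\lambda$ is non-negative. This
  is clear for $\lambda>1$, and for $\lambda<1$ it follows from
  \[
    \frac1{2\pi}\int_0^{2\pi}\frac{\mathrm d\theta}{|1-\lambda e^{i\theta}|}
    \ge\left|\frac1{2\pi}\int_0^{2\pi}
      \frac{\mathrm d\theta}{1-\lambda e^{i\theta}}\right|=1 .
  \]
  So the right-hand side of \eqref{eq:key} is positive, which proves
  the first claim. By \eqref{eq:FQ} we now have
  \begin{equation}\label{eq:ODE}
    r\frac{\mathrm d}{\mathrm dr}\,\frac1{Q(r)}
    =\frac{F(r)^2}{Q(r)^2}\in[0,1].
  \end{equation}
  Hence $1/Q(r)\le1/Q(\lambda r)+|\log\lambda|$. Multiplying by
  $Q(\lambda r)$ and using $Q\le a$ gives the second claim.
\end{proof}

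\subsection{Universal decay rate}

\begin{proposition}\label{p:decay}
  We have $F(r)\simeq Q(r)\simeq1/\log r$ as $r\to\infty$.
\end{proposition}

\begin{proof}
  The function $Q$ is positive and non-increasing, so it has a finite
  limit. Since $u$ is non-increasing,
  \[
    \tfrac38F(r)^2\le\int_{r/2}^ru(s)^2s\ud s=Q(r/2)-Q(r)\to0
    \qquad\text{as }r\to\infty.
  \]
  By Lemma \ref{l:slow}, $F(r|y|)\le w(|y|)Q(r)$ and
  $Q(1)\le w(r)Q(r)$. We divide \eqref{eq:key} by $Q(r)$ and apply the
  first of these bounds to one of the two factors $F(r|y|)$:
  \begin{equation}\label{eq:ratio}
    0<1-\frac{F(r)}{Q(r)}\le\frac{\eps(r)w(r)}{Q(1)}
    +\int_{\R^2}|K(y)|\,w(|y|)\,F(r|y|)\ud^2y .
  \end{equation}
  The first term on the right is $O(r^{-2}\log r)$. The second tends to
  zero by \eqref{eq:K} and dominated convergence, because $F$ is
  bounded and vanishes at infinity. Thus $F/Q\to1$, and integrating
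  \eqref{eq:ODE} gives $1/Q(r)\simeq\log r$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Proposition \ref{p:min} gives existence, uniqueness, symmetry,
  monotonicity and the bound $\rho^{1/2}=u\le V$. Since $u$ is bounded
  and H\"older continuous, so is $\rho=u^2$. By Proposition
  \ref{p:decay}, $r^2\rho(r)=F(r)^2\simeq1/\log^2r$, which is
  \eqref{eq:decay}. In particular $\rho(r)>0$ for all large $r$, and
  hence for all $r\ge0$ by monotonicity. Finally, $Q(r)\to0$ means that
  $\|\rho\|_{L^1}=Z$.
\end{proof}

\section{Next-order correction}\label{sec:next}

We conclude by substituting \eqref{eq:key} into itself once. Double
logarithms of the same origin were found by V\'eron \cite{V} for the
Laplacian, and in \cite{CD,LX} for isolated singularities of fractional
equations. The derivation of \eqref{eq:second} below parallels
\cite[Lemma 4.2]{LX}, and the value of $\kappa$ is stated in
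\cite{FNS}.

\begin{proof}[Proof of Proposition \ref{p:next}]
  We have $\eps\le CQ^3$ on $(0,\infty)$, since
  $\eps(r)\le\min\{a,Cr^{-2}\}$, while $Q$ is non-increasing and
  $Q\simeq1/\log r$. Then \eqref{eq:key}, \eqref{eq:K} and
  \eqref{eq:slow} give $0<Q-F\le CQ^2$ on $(0,\infty)$. By
  \eqref{eq:ODE}, also
  $|Q(\lambda r)-Q(r)|\le Q(r)Q(\lambda r)|\log\lambda|$. Combining
  these bounds with \eqref{eq:slow}, we find for all $r,\lambda>0$ that
  \[
    |F(\lambda r)-Q(r)|\le Cw(\lambda)^2Q(r)^2,\qquad
    |F(\lambda r)^2-Q(r)^2|\le Cw(\lambda)^3Q(r)^3 .
  \]
  Inserting the last estimate in \eqref{eq:key} yields
  \begin{equation}\label{eq:second}
    F=Q-\kappa Q^2+O(Q^3),\qquad\kappa:=\int_{\R^2}K\ud^2y .
  \end{equation}
  Consequently,
  \[
    r\frac{\mathrm d}{\mathrm dr}\left(\frac1Q-2\kappa\log Q\right)
    =\frac{F^2}{Q^2}\,(1+2\kappa Q)=1+O(Q^2).
  \]
  Since $Q^2$ is integrable at infinity with respect to $\mathrm dr/r$,
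  the quantity $1/Q-2\kappa\log Q-\log r$ has a finite limit. Moreover,
  $1/F=1/Q+\kappa+o(1)$ and $\log Q=-\log\log r+o(1)$. This proves
  \eqref{eq:next}, provided that $\kappa=\log4$.

  To compute $\kappa$, fix $\theta\in(0,2\pi)$ and let
  $R=|1-\lambda e^{i\theta}|$. A primitive of $1/(\lambda R)$ with
  respect to $\lambda$ is $\log\lambda-\log(1-\lambda\cos\theta+R)$.
  Hence
  \[
    \kappa=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty
    \left(\frac1R-\mathbf 1_{\{\lambda<1\}}\right)
    \frac{\mathrm d\lambda}{\lambda}\ud\theta
    =\frac1{2\pi}\int_0^{2\pi}\log\frac{2}{1-\cos\theta}\ud\theta
    =\log4 .\qedhere
  \]
\end{proof}

\end{document}
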